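\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\textbf{The last witnesses of The Witness}\\[0.5ex]
\Large One color of stars is hard, and vertex hexagons are easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A puzzle in the video game \emph{The Witness} asks for a simple path across a rectangular grid, subject to clues of several types. Abel et al.\ proved that most clue types give an NP-complete problem on their own. They left two cases open: stars of a bounded number of colors, and hexagons on vertices. We settle both. Stars are NP-complete already with a single color. Vertex hexagons can be solved in linear time; that is, we can find a simple path with given ends through any prescribed set of vertices of a rectangular grid, whenever one exists. The algorithm remains linear in the presence of any fixed number of edge hexagons, triangles, and straight walls of broken edges. Together with two new reductions for antibodies, these results complete the classification by clue type: for every set of clue types, we determine whether the problem is in P, NP-complete, or $\Sigma_2$-complete.
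\end{abstract}

\begin{table}[h]
\centering
\begin{tabular}{|l||l|l|}
\hline
clues allowed & complexity & ref\\
\hline\hline
vertex hexagons & $O(n)$ time (was open) & Cor~\ref{cor:hex}\\
vertex hexagons, and $k$ walls/edge hexagons/triangles & $f(k)\,n$ time & Thm~\ref{thm:hex}\\
\hline
stars of one color & NP-complete (was open) & Thm~\ref{thm:stars}\\
\hline
antibodies, antipolyominoes, broken edges & NP-complete & Thm~\ref{thm:anti1}\\
antibodies, vertex hexagons & NP-complete & Thm~\ref{thm:anti2}\\
\hline
any set of clue types & P, NP-complete, or $\Sigma_2$-complete & Thm~\ref{thm:all}\\
\hline
\end{tabular}
\caption{The results of this paper, for rectangular boards with $n$ vertices.}
\label{tab:results}
\end{table}

\section{Introduction}

\emph{The Witness} is a 2016 video game built around several hundred line-drawing puzzles. Their complexity was studied by Abel et al.~\cite{ABC} and, concurrently, by Kostitsyna et al.~\cite{KLS}. The main result of~\cite{ABC} is that each of edge hexagons, squares, stars, triangles, and polyominoes makes the problem NP-complete, and that antibodies with polyominoes make it $\Sigma_2$-complete.

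Two entries of their table of results are open. First, their reduction for stars uses a number of colors that grows with the instance, and they ask whether constantly many colors, or even one, would do \cite[Section~5]{ABC}. Second, they ask whether vertex hexagons alone admit a polynomial-time algorithm \cite[Section~3]{ABC}. We answer both questions affirmatively, and then classify every combination of clue types. Table~\ref{tab:results} lists the results.

\paragraph{Witness puzzles.}
We use the rules of~\cite{ABC}. The \emph{board} is a rectangular grid graph, whose unit faces are \emph{cells}. It has a start vertex $s$ and an end vertex $t\ne s$, with $t$ on the boundary. A simple $s$--$t$ path cuts the cells into connected \emph{regions}. The path is a \emph{solution} if it satisfies all the clues:
\begin{itemize}
\item It avoids every \emph{broken edge}, and visits every vertex or edge carrying a \emph{hexagon}.
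\item It uses exactly $i$ sides of a cell with an \emph{$i$-triangle}, where $i\in\{1,2,3\}$.
\item No region has \emph{squares} of two different colors.
\item The region of a \emph{star} has exactly two clues (stars, squares, or antibodies) of that star's color.
\item The \emph{polyominoes} and \emph{antipolyominoes} of a region, counted as $+1$ and $-1$, can be placed so as to sum to $0$ outside the region and to a common value, $0$ or $1$, on its cells.
\item In a region with $a$ \emph{antibodies}, the requirements above are imposed only after erasing the antibodies and some $a$ other clues of the region. All the antibodies must be needed: for no $a'<a$ may the requirements be met by erasing $a'$ antibodies and $a'$ other clues. A hexagon missed by the path belongs to the region around it. Broken edges cannot be erased.
\end{itemize}
Our algorithms extend to several start and end vertices by trying all pairs.

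\paragraph{Hexagons.}
With a hexagon on every vertex, the puzzle is Hamiltonian path in a rectangle, solved by Itai, Papadimitriou, and Szwarcfiter~\cite{IPS}. With hexagons only on the boundary, it is polynomial even with broken edges \cite[Theorem~3.6]{ABC}. Bentert, Cavallaro, and Wiederrecht~\cite{BCW} recently showed how to find a cycle through prescribed vertices in polynomial time when some annotated planar graph is excluded as a rooted minor; grids with arbitrary hexagons exclude none.

Section~\ref{sec:hex} handles arbitrary vertex hexagons, and finds a longest solution. It applies to every grid graph whose outline has a bounded number of corners. Linear-time algorithms for Hamiltonian path were known for particular outlines, such as L-shapes, C-shapes, and rectangles with a rectangular hole \cite{KB1,KB2,KB3}; see~\cite{CX} for recent work in this line. Those algorithms come with explicit criteria and are practical. Ours has an enormous hidden constant. Its elementary tools, namely checkerboard counting, strips of width two, and merging cycles across a cell, go back to~\cite{IPS} and to Umans and Lenhart~\cite{UL}.

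\paragraph{Stars.}
With one color, the only rule is that each region has zero or two stars. No clue specifies a star's partner, and every region must reach the boundary. In Section~\ref{sec:stars} we use stars to limit access to the boundary, which lets us encode 3-Partition.

\paragraph{Combinations of clues.}
After these two results, only a few combinations involving antibodies remain unclassified. Section~\ref{sec:anti} treats the hard ones, and Section~\ref{sec:all} states and proves the full classification. Section~\ref{sec:open} lists some finer questions that we do not answer.

\section{Hexagons and Broken Edges}\label{sec:hex}

In this section, rows and columns consist of vertices, and the board has at least two of each. A \emph{vertical wall} is a set of broken edges $\{(x,y)(x+1,y): y_1\le y\le y_2\}$. A \emph{horizontal wall} is defined symmetrically. In particular, one broken edge is a wall.

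\begin{theorem}\label{thm:hex}
There is a computable function $f$ with the following property. Given a puzzle with $n$ vertices whose clues are any number of vertex hexagons and a total of $k$ walls, edge hexagons, and triangles, we can find a longest solution, or report that there is none, in $f(k)\,n$ time. Here $s$ and $t$ may be any two distinct vertices.
\end{theorem}

\begin{corollary}\label{cor:hex}
Witness puzzles whose only clues are vertex hexagons can be solved in linear time.
\end{corollary}

Unless $\mathrm P=\mathrm{NP}$, the function $f$ cannot be a polynomial, since vertex hexagons with arbitrary broken edges are NP-complete \cite[Observation~3.2]{ABC}. Walls also let us cut other shapes out of the board.

\begin{corollary}
Let $G$ be a finite induced subgraph of the square grid such that the union of the unit squares centered at its vertices is bounded by $k$ line segments. A longest $s$--$t$ path in $G$ through a prescribed vertex set can be found, if one exists, in time $f(k)$ times the size of a bounding rectangle.
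\end{corollary}
\begin{proof}
Break the edges that cross the $k$ segments. They form at most $k$ walls.
\end{proof}

Call a vertex \emph{optional} if it has no hexagon. The \emph{sign} of a vertex is $\chi(x,y)=(-1)^{x+y}$, and $\chi(S)$ is the sum of the signs in a set $S$. The ends of an edge have opposite signs, so for every set $E$ of edges with both ends in $S$,
\begin{equation}\label{eq:count}
\sum_{v\in S}\chi(v)\deg_E(v)=0 .
\end{equation}

The idea of the proof is to split the board into a thin part, which dynamic programming can handle, and a few wide \emph{halls}. We show that, whatever the path does in the thin part, the count~\eqref{eq:count} is the only obstacle to completing it within a hall.

\subsection{Covering a Rectangle}

A \emph{ladder} is a $2\times m$ grid, $m\ge1$, viewed as a sequence of $m$ two-vertex \emph{rungs}.

\begin{lemma}\label{lem:ladder}
Let $u,v$ be vertices of opposite signs in a ladder. If they lie on different rungs, or form an end rung, then the ladder has a Hamiltonian path from $u$ to $v$.
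\end{lemma}
\begin{proof}
For an end rung, take the U-shaped path (a single edge if $m=1$). Otherwise say $u$ is on rung $i$ and $v$ on rung $j>i$. Cover the rungs up to $i$ by a U starting at $u$, zigzag through the rungs between $i$ and $j$, and cover the rungs from $j$ on by another U. This path ends on rung $j$ and has an even number of vertices, so it ends at~$v$.
\end{proof}

A family of \emph{switches} for an edge set $E$ is a family of pairwise vertex-disjoint cells, each having its top and bottom sides in~$E$. When we call an edge set connected, we ignore vertices of degree zero.

\begin{lemma}\label{lem:switch}
Suppose $s$ and $t$ have degree $1$ in $E$, and all other vertices have degree $0$ or $2$. If $E$ together with the sides of a family of switches is connected, then this union contains an $s$--$t$ path with the same vertex set as $E$, which differs from $E$ only on sides of switches.
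\end{lemma}
\begin{proof}
The components of $E$ are an $s$--$t$ path and some cycles. Process the switches in turn. If the top and bottom sides of a switch currently lie in different components, replace them by its left and right sides. Degrees are preserved. At least one of the two components is a cycle, so they merge. The other switches are unaffected. In the end the four corners of each switch lie in one component, so there is only one component.
\end{proof}

A \emph{port} of a rectangle $R$ of vertices is a horizontal edge with exactly one end in~$R$.

\begin{lemma}\label{lem:room}
Let $R$ be a rectangle with at least $12r$ rows and an even number, at least $12r$, of columns. Let $\Pi$ be a nonempty set of at most $r$ ports whose ends in $R$ have total sign $0$. Then there are a set $E_R$ of edges inside $R$ and a family of switches for $E_R$ such that
\begin{enumerate}
\item[(i)] every vertex of $R$ has degree $2$ in $E_R\cup\Pi$; and
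\item[(ii)] $E_R$ and the sides of the switches connect all vertices of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the rows upward from $1$, and write $\varphi(S)=\sum_{y\in S}(-1)^y$ for a set $S$ of rows. Let $A$ and $A'$ be the rows of the left and right ports in $\Pi$. The number of columns is even, so the hypothesis says $\varphi(A)=\varphi(A')$.

Cut $R$ into at least $6r$ \emph{layers} of two columns each. A layer \emph{takes $S$ to $S'$} if it is partitioned into paths whose ends are its left vertices in the rows $S$ and its right vertices in the rows $S'$. We will make successive layers take $A$ to $A'$ through a sequence of intermediate sets. Joining consecutive layers by horizontal edges in the rows of their common set then gives~(i).

\paragraph{Moves and births.}
One layer can take $S$ to $S'$ in either of the following cases.
\begin{itemize}
\item A \emph{move} replaces $y\in S$ by a row $y'\notin S$ of the same parity.
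\item A \emph{birth} adds two rows $y,y'\notin S$ of opposite parities.
\end{itemize}
In both cases we require that no element of $S$ lie strictly between $y$ and $y'$. To build the layer, let $I$ be the maximal interval of rows that contains $y,y'$ and avoids $S\cap S'$. By Lemma~\ref{lem:ladder}, one path with the required ends in rows $y$ and $y'$ covers the rows $I$. Divide the other rows into intervals, each containing exactly one element of $S\cap S'$, as its row nearest to $I$. Cover each such interval by a U with both ends in that row. Every path in this layer has an end on the right.

Moves can take $\{a_1<\dots<a_m\}$ to any $\{b_1<\dots<b_m\}$ with $a_i\equiv b_i\pmod 2$, using at most $m$ layers. First move the elements that go down, in increasing order of $i$; then move those that go up, in decreasing order.

Births can add any set $D$ with $\varphi(D)=0$ that lies entirely above or entirely below the current set, using $|D|/2$ layers. Indeed, if $D$ is nonempty, two consecutive elements of $D$ have opposite parities. Add the others by induction, and then add these two.

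\paragraph{Meeting in the middle.}
Let $c=2|A|+|A'|$, so $1\le c\le 2r$. Divide the rows into $c$ \emph{blocks}, the $i$th consisting of rows $6i-5,\dots,6i$, except that the last block extends to the top of $R$. Choose a set $C$ with one element of $\{6i-5,6i-4\}$ for each $i$. Choose it so that its parities, from bottom to top, are those of $A$, then the opposites of those of $A$, then those of~$A'$.

Starting from the left, move $A$ to the lowest $|A|$ elements of $C$, and add the rest of $C$ by births. This is possible because $-\varphi(A)+\varphi(A')=0$. Starting from the right, with mirrored layers, move $A'$ to the highest $|A'|$ elements of the translate $C+2$, and add the rest of $C+2$ by births. This is possible because $\varphi(A)-\varphi(A)=0$. We have used at most $3r$ layers, so at least one remains.

A \emph{middle} layer takes one of $C$, $C+2$, $C+4$ to a different one of these sets, by covering each block with a single left-to-right path from Lemma~\ref{lem:ladder}. A triangle has walks of every positive length between two distinct vertices. So the remaining layers can all be middle layers that together take $C$ to $C+2$.

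\paragraph{Switches.}
Consider the first middle layer. The path of each block uses both end rungs of the block, since each of these rungs has a vertex that is interior to the path and has only two neighbors in the block. So the $c-1$ cells between consecutive blocks are switches, and their sides connect the whole layer. Every path in an earlier layer has an end on its right, and every path in a later layer has an end on its left. Hence all vertices are connected to the first middle layer, which proves~(ii).
\end{proof}

\subsection{Frames}

Let $G$ be the board without its broken edges. \emph{Mark} $s$, $t$, the four corners of the board, the ends of the first and last edge of each wall, the ends of each edge with a hexagon, and the corners of each cell with a triangle. At most $4k+6$ vertices are marked.

A \emph{frame} consists of a set $X$ of columns and a set $Y$ of rows such that the \emph{core} $B=X\times Y$ contains all marked vertices. Put
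\[
N=|B|,\qquad L=25000\,N^2 .
\]
Since $|X|,|Y|\ge2$, we have $|X|,|Y|\le N/2$. A \emph{gap} is a maximal interval of columns outside $X$ or of rows outside~$Y$. A \emph{field} is the product of a column gap and a row gap. There are at most $N$ gaps and at most $N$ fields, and no edge inside a field is broken. A component of $G-B$ is a \emph{hall} if it contains a field, and a \emph{corridor} otherwise.

\begin{definition}
A frame is \emph{spacious} if every gap has at least $L$ elements and, for every hall $Q$ and sign $\sigma$, the set $O$ of optional vertices of sign $\sigma$ in $Q$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $O$ is empty;
\item[(b)] $O$ meets at least $L^2$ columns outside $X$; or
\item[(c)] $O$ lies in the columns of $X$ and meets at least $L^2$ rows.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
For some computable function $g$, a spacious frame with $N\le g(k)$ can be found in $g(k)\,n$ time.
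\end{lemma}
\begin{proof}
Start with the smallest frame, whose core has size $N_0\le(4k+6)^2$. While the frame is not spacious, perform one of the following steps, and then recompute $N$, $L$, and the halls.
\begin{itemize}
\item \emph{Gap step.} If a gap has fewer than $L$ elements, add it to $X$ or $Y$.
\item \emph{Hall step.} Otherwise, some $Q$ and $\sigma$ satisfy none of (a)--(c). If $O$ meets a column outside $X$, add all columns of $O$ to $X$. If not, add all rows of $O$ to $Y$.
\end{itemize}
Each step takes $O(n)$ time and multiplies $N$ by at most $L^2$. A gap step reduces the number of gaps, so a run of gap steps starting at core size $N$ has length at most $N$. It therefore suffices to show that there are at most $4N_0$ hall steps.

Every field of a later frame lies in a field of the initial frame. At any time, all fields within one initial field belong to the same hall, because they are connected there by the rows outside $Y$ and the columns outside $X$. As long as this hall exists, it can only shrink. Charge a hall step to $\sigma$ and an initial field that contains a field of $Q$. After one such charge, the optional vertices of sign $\sigma$ in that hall lie in the columns of $X$. After a second, there are none. So each of the at most $2N_0$ pairs is charged at most twice.
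\end{proof}

Fix a spacious frame. We now cut each hall $Q$ into rectangles. Observe that a broken horizontal edge has both ends in columns of $X$, and that a vertical wall includes either all or none of the rows of a row gap. The same holds with rows and columns exchanged.

The vertices of $Q$ in columns outside $X$ induce a subgraph of $G$ whose components we call \emph{rooms}. By the observation, a room is a rectangle without broken edges that spans a column gap. It also spans a row gap: otherwise its only neighbors would be in $B$, and it would be a corridor. The other vertices of $Q$ induce components that we call \emph{shafts}. A shaft is a rectangle without broken edges that spans exactly one row gap and has at most $N/2$ columns. There are at most $N$ rooms and at most $N$ shafts.

Within $Q$, rooms are adjacent only to shafts, and shafts only to rooms. Each shaft has a room on its left, on its right, or both, and the whole of such a side is joined to that room by unbroken horizontal edges. A shaft with rooms on both sides is a \emph{doorway}. Since $Q$ is connected, the doorways connect all its rooms. Every edge of $G$ leaving $Q$ ends in $B$. It is either a port of a room or a vertical edge at the top or bottom of a shaft.

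\subsection{Plans}

Let $T$ be the union of the core and the corridors. Let $F$ be a set of edges of $G$, each with at least one end in $T$. We say that $F$ \emph{enters} a hall $Q$ if one of its edges has an end in $Q$, and we define
\[
q(Q)=\chi(Q)-\tfrac12\sum_{v\in Q}\chi(v)\deg_F(v).
\]
A rectangle has total sign $0$ or $\pm1$, and at most $4N$ edges meet $B$. Hence $|q(Q)|\le 4N$.

\begin{definition}
The set $F$ is a \emph{plan} if:
\begin{enumerate}
\item[(P1)] $s$ and $t$ have degree $1$ in $F$, and every other vertex of $T$ has degree $2$ or is optional and has degree $0$;
\item[(P2)] $F$ satisfies all edge hexagons and triangles, and enters every hall that contains a hexagon;
\item[(P3)] $F$ becomes connected when each hall is contracted to a vertex; and
\item[(P4)] for each entered hall $Q$, the number $q(Q)$ is an integer, and if it is nonzero, then $Q$ has an optional vertex of the same sign.
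\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:necessary}
If $P$ is a solution, then the edges of $P$ with an end in $T$ form a plan, and $P$ misses at least $|q(Q)|$ vertices of each entered hall $Q$.
\end{lemma}
\begin{proof}
Call this edge set $F$. Each other edge of $P$ lies inside a hall, so (P1)--(P3) hold. Apply~\eqref{eq:count} to the edges of $P$ inside $Q$. Since $s,t\notin Q$, we get $\sum_{v\in Q}\chi(v)\deg_F(v)=2\chi(Q\cap P)$. Thus $q(Q)=\chi(Q\setminus P)$. All vertices of $Q\setminus P$ are optional, which gives (P4) and the bound.
\end{proof}

The converse is the main step.

\begin{lemma}\label{lem:extend}
Every plan $F$ extends to a solution that misses exactly $|q(Q)|$ vertices of each entered hall $Q$.
\end{lemma}
\begin{proof}
We treat each entered hall $Q$ separately. We choose the vertices to miss, cover the shafts, adjust the shafts so that every room satisfies the count, and then apply Lemma~\ref{lem:room}.

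\paragraph{Holes.}
Write $q=q(Q)$. We choose $|q|$ optional vertices of $Q$ with the sign of $q$, called \emph{holes}. If $q\ne0$, then (P4) implies that (b) or (c) holds for this sign. In case (b), choose holes whose columns are at distance more than $L$ from $X$ and from one another. In case (c), choose holes whose rows are at distance more than $L$ from $Y$ and from one another. A greedy choice works, since at most $5N(2L+1)<L^2$ columns or rows are ever excluded.

In case (c), the holes lie in shafts. In case (b), turn the column of each hole, within its room, into a \emph{new} doorway of width one, splitting that room in two. We now have at most $5N$ rooms, each of width at least $L$. Split every room of odd width into two rooms of even width by one more new doorway near its middle.

Now there are at most $10N$ shafts, and they contain all the holes. Every room has height at least $L$ and even width at least $(L-3)/2\ge 12000N^2$.

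\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\foreach \x in {1,...,5} \foreach \y in {0,1} \fill (\x,\y) circle (2.5pt);
\draw[thick] (2,-0.6)--(2,0)--(1,0)--(1,1)--(2,1)--(2,1.6);
\draw[thick] (4,-0.6)--(4,0)--(3,0)--(3,1)--(5,1)--(5,0)--(5.6,0);
\node at (3,-1.3) {(a) Drain};
\end{scope}
\begin{scope}[xshift=8cm]
\foreach \x in {1,...,5} \foreach \y in {0,1,2} \fill (\x,\y) circle (2.5pt);
\draw[fill=white] (3,0) circle (5pt);
\draw[thick] (5.6,2)--(1,2)--(1,0)--(2,0)--(2,1)--(4,1)--(4,0)--(5,0)--(5,1)--(5.6,1);
\node at (3,-1.3) {(b) Filler with a hole};
\end{scope}
\begin{scope}[xshift=16cm]
\foreach \x in {1,...,5} \foreach \y in {0,1} \fill (\x,\y) circle (2.5pt);
\draw[thick] (0.4,0)--(1,0)--(1,1)--(2,1)--(2,0)--(3,0)--(3,1)--(4,1)--(4,0)--(5,0)--(5,1)--(5.6,1);
\node at (3,-1.3) {(c) Crossing};
\end{scope}
\end{tikzpicture}
\caption{Patterns for covering a shaft of width five.}
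\label{fig:shaft}
\end{figure}

\paragraph{Covering the shafts.}
Consider a shaft with a room on its right; the other case is the mirror image. Number its columns $1,\dots,w$. We cover intervals of its rows by the following patterns, shown in Figure~\ref{fig:shaft}.
\begin{itemize}
\item \emph{Drains.} Suppose vertical edges arrive from below in columns $a_1<\dots<a_j$, and put $a_0=0$. Divide the next two rows into ladders with column ranges $(a_{i-1},a_i]$ for $i<j$, and $(a_{j-1},w]$. For $i<j$, cover the $i$th ladder by a U with both ends in column $a_i$, and continue upward by a vertical edge. By Lemma~\ref{lem:ladder}, cover the last ladder by a path from the arrival vertex to the vertex of opposite sign in column $w$, and add the port there. Now only $j-1$ edges continue upward. Repeating this leads every edge of $F$ at the bottom of the shaft to a port, within $2w\le N$ rows. Treat the top of the shaft symmetrically.
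\item \emph{Fillers.} An interval of at least two rows can be covered by one path that ends in two ports on the right. Run along the top row from right to left, and then snake through the other rows, column by column, from left to right.
\item \emph{Holes in original shafts.} A filler on three rows enters the odd columns of its lower part in the middle row, and the even columns in the bottom row. Position such a filler so that the hole is in its bottom row if the hole's column is odd, and in its middle row otherwise. The path then enters that column next to the hole. Let it go straight on, and resume snaking in the next column, if there is one.
\end{itemize}
The drains and the fillers around holes use disjoint rows, and leave intervals of at least $L-2N$ rows. A new doorway meets no edge of $F$ and has at most one hole. Deleting that hole leaves at most two intervals, one of which has at least $(L-1)/2$ rows.

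In every doorway, \emph{reserve} $40N$ disjoint pairs of consecutive rows at one end of a longest uncovered interval. Cover each remaining interval of each shaft by a filler. The only exception is a single vertex left in a new doorway, which we cover by its two horizontal edges. The ports chosen so far, including those in $F$, number at most
\[
4N+2\cdot4N+2(10N+4N)=40N.
\]
Finally, cover each reserved pair by a filler. Every vertex of a shaft, other than a hole, now has degree $2$ and is connected to a port.

\paragraph{Balancing the rooms.}
For a room $R$, let $b(R)$ be the total sign of the ends in $R$ of the chosen ports. Let $E$ consist of $F$ and the edges just added. By~\eqref{eq:count},
\[
\sum_{v\in Q}\chi(v)\deg_E(v)=\sum_{v\in Q}\chi(v)\deg_F(v)=2\chi(Q)-2q.
\]
Each room has even width, and hence total sign $0$. The holes have total sign $q$. So the shafts alone contribute $2\chi(Q)-2q$ to the left side, and $\sum_R b(R)=0$.

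A path covering a reserved pair has an even number of vertices, so the outer ends of its two ports have opposite signs. These fillers therefore contribute nothing to $b$, and $\sum_R|b(R)|\le40N$. We may instead cover a reserved pair by a \emph{crossing}, which snakes from the left room to the right room. For the same reason, a crossing adds $+1$ to one of these rooms and $-1$ to the other. The row in which it starts decides which is which.

Take a spanning tree of the multigraph whose nodes are the rooms and whose edges are the doorways. For each tree edge, let $\beta$ be the sum of $b$ over one side of that edge in the tree. Replace $|\beta|$ reserved fillers of that doorway by crossings that add $-\beta$ to this side. If $\beta=0$, use two crossings of opposite kinds. Afterward $b$ sums to $0$ on both sides of every tree edge, so $b(R)=0$ for every room. Moreover, every doorway of the tree has a crossing.

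\paragraph{Forming one path.}
Each room has at most $40N+10N\cdot80N\le1000N^2$ chosen ports. It has at least one: from a crossing if there are several rooms, and otherwise because $F$ enters $Q$. Apply Lemma~\ref{lem:room} to every room, with $r=1000N^2$. Now all vertices of $Q$ except the holes have degree $2$, and they are connected by the chosen edges and the sides of the switches.

Do this in all entered halls. By (P1) and (P3), Lemma~\ref{lem:switch} applies and yields an $s$--$t$ path. It uses no broken edge and agrees with $F$ on all edges meeting $T$. By (P1), (P2), and the choice of holes, it satisfies all clues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
Find a spacious frame by Lemma~\ref{lem:frame}. By Lemmas~\ref{lem:necessary} and~\ref{lem:extend}, a solution exists exactly when a plan exists, and a longest solution comes from a plan maximizing
\[
|\{v\in T:\deg_F(v)>0\}|+\sum_{Q\text{ entered}}\bigl(|Q|-|q(Q)|\bigr).
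\]
Try each of the at most $2^{4N}$ choices for the edges of $F$ that meet $B$. This choice determines the second term, and whether (P2) and (P4) hold. It remains to choose edges inside the corridors so as to satisfy (P1) and (P3) and maximize the first term.

A corridor vertex $(x,y)$ satisfies exactly one of $x\in X$ and $y\in Y$, and adjacent corridor vertices satisfy the same one. So each corridor has at most $N$ columns or at most $N$ rows. The graph obtained from $G$ by contracting the halls therefore has treewidth at most $3N$. In this graph, (P1) and (P3) are degree and connectivity conditions, expressible in monadic second-order logic. Maximizing the size of a set under such conditions takes linear time on graphs of bounded treewidth, with a computable dependence on the width~\cite{ALS}. Finally, the construction in Lemma~\ref{lem:extend} takes time linear in $n$ for fixed~$N$.
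\end{proof}

\section{Stars}\label{sec:stars}

\begin{theorem}\label{thm:stars}
Deciding whether a Witness puzzle has a solution is NP-complete even when every clue is a star and all stars have the same color.
\end{theorem}

As in the Restricted Squares Problem of~\cite{ABC}, we let $st$ be an edge of the boundary. Any $s$--$t$ path other than this edge forms a simple cycle with it, and each cell is \emph{inside} or \emph{outside} the cycle. A \emph{boundary cell} is a cell with a side on the boundary of the board.

\begin{lemma}\label{lem:inside}
In this situation, the inside cells form one region, and every outside region contains a boundary cell. Two outside cells that share a vertex are in the same region.
\end{lemma}
\begin{proof}
The first two claims hold because the interior and the exterior of a simple closed curve are connected. A side shared by two outside cells is not on the cycle. If two outside cells meet only at a vertex, then one of the other two cells at that vertex is also outside, since the vertex cannot have degree four in the cycle. That cell connects them.
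\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
A path can be checked in polynomial time, so the problem is in NP. We reduce from 3-Partition: given positive integers $a_1,\dots,a_{3m}$ with sum $mb$ and $b/4<a_i<b/2$, can they be divided into $m$ groups of sum $b$? This problem is NP-complete even with the numbers in unary~\cite{GJ}.

\paragraph{Construction.}
Put
\[
M=m(b+1),\qquad x_i=2+i(M+2)\quad(0\le i\le3m+1),\qquad W=2x_{3m+1}+2,\qquad H=2M+5.
\]
The board consists of the cells $(x,y)$ with $0\le x\le W$ and $-H\le y\le H$. We place stars as follows; see Figure~\ref{fig:stars}.
\begin{itemize}
\item \emph{Bricks} are pairs of adjacent stars lining the boundary. For every even $x$, place the bricks $\{(x,H-1),(x,H)\}$ and $\{(x,-H),(x,-H+1)\}$. For every even $y$ with $|y|\le H-3$, place the brick $\{(0,y),(1,y)\}$. Unless $0\le y\le2M$, also place $\{(W-1,y),(W,y)\}$.
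\item The \emph{plug} is the pair of stars $(1,H-1),(1,H)$. The top side of the cell $(1,H)$ is the edge $st$.
\item For each $j\in\{0,\dots,M\}$ divisible by $b+1$, the empty cell $(W,2j)$ is a \emph{gate}, and the pair of stars $(3,2j),(4,2j)$ is an \emph{anchor}.
\item For each other $j\in\{0,\dots,M\}$, the star $(W,2j)$ is a \emph{socket}. The $b$ sockets between two consecutive gates form a \emph{bin}.
\item For $1\le i\le3m$, \emph{item} $i$ consists of the $a_i$ stars $(2x_i,2j)$ with $0\le j<a_i$.
\end{itemize}
The puzzle has polynomial size. It has $m+1$ gates, $m+1$ anchors, $mb$ sockets, and $mb$ item stars. We will use the following property of the layout:
\begin{quote}
$(*)$ Every boundary cell other than a gate either holds a brick star or socket, or shares a side with a cell that does.
\end{quote}

\begin{figure}[t]
\centering
\begin{minipage}{0.52\textwidth}
\begin{verbatim}
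H     * P * . * . *   ...   * . * . *
H-1   * P * . * . *   ...   * . * . *
      . . . . . . .         . . . . .
H-3   * * . . . . .         . . . * *
      . . . . . . .         . . . . .
2M    * * . A A . .         . . . . g
      . . . . . . .         . . . . .
2M-2  * * . . . . .         . . . . S
      . . . . . . .         . . . . .
2M-4  * * . . . . .         . . . . S
\end{verbatim}
\end{minipage}
\caption{The top corners of the board. Bricks (\texttt{*}), the plug (\texttt{P}), anchors (\texttt{A}), and sockets (\texttt{S}) are all stars of one color. The gate (\texttt{g}) is empty.}
\label{fig:stars}
\end{figure}

\paragraph{Witness solution $\to$ 3-partition.}
The edge $st$ alone is not a solution, so Lemma~\ref{lem:inside} applies. In a $2\times2$ block of stars, the outside stars share a region, so at least two stars are inside. The plug forms such a block with the brick on its left, and another with the brick on its right. The inside has at most two stars in all, so these are exactly the stars of the plug. All other stars are outside. In particular, the two stars of each brick or anchor share a region that has no further star.

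The region of an anchor contains a boundary cell. By $(*)$ and Lemma~\ref{lem:inside}, this cell must be a gate, since the region would otherwise contain a third star. There are as many anchors as gates, so every gate lies in the region of an anchor.

The region of an item star also contains a boundary cell, which now cannot be a gate. By $(*)$, the region contains a brick star or a socket, and a brick star is impossible. The regions thus match the $mb$ item stars bijectively with the $mb$ sockets.

We claim that all stars of one item are matched into the same bin. Let $K$ be the union of their regions and the cells between consecutive stars of the item. This set of cells is connected. Take any gate $g$, and say it lies in the region of the anchor in row $y$. Let $D$ consist of that region and the cells $(0,y),(1,y),(2,y)$. Then $D$ is connected and joins the left side of the board to $g$.

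The sets $K$ and $D$ are disjoint. Indeed, the cells added to $K$ are adjacent to item stars, so by Lemma~\ref{lem:inside} they are not in an anchor's region. The cells added to $D$ hold or are adjacent to brick stars, so they are not in an item star's region. The two sets of added cells lie in different columns. By planarity, $K$ cannot contain both a socket above $g$ and a socket below $g$. This holds for every gate, which proves the claim. Each bin has $b$ sockets, so the items matched into it have total size $b$.

\paragraph{3-partition $\to$ Witness solution.}
Assign the groups to the bins. Give item $i$ an interval $p_i,\dots,p_i+a_i-1$ of socket indices in its bin, so that these intervals partition all socket indices. Define offsets $o_0=o_{3m+1}=0$ and $o_i=-p_i$ for $1\le i\le 3m$.

We first draw lattice paths $\pi_0,\dots,\pi_M$ at half scale. The path $\pi_j$ visits $(x_i,j+o_i)$ for $i=0,\dots,3m+1$, and then takes one more step to the right. Between $x_i$ and $x_{i+1}$ it runs right, then vertically, then right. The vertical part lies in column
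\[
x_i+1+M-j\quad\text{if }o_{i+1}>o_i,\qquad\qquad x_i+1+j\quad\text{otherwise}.
\]
These paths are vertex-disjoint. In the first case, their portions between $x_i$ and $x_{i+1}$ lie on distinct translates, by multiples of $(-1,1)$, of one path along which $x+y$ strictly increases. In the second case, the same holds with $(1,1)$ and $x-y$.

Double all coordinates. Let \emph{track} $j$ consist of the cells on the doubled path $\pi_j$, together with $(3,2j)$. The stars of item $i$ lie on tracks $p_i,\dots,p_i+a_i-1$, one on each. So every track has exactly two stars: an anchor if it ends at a gate, and otherwise an item star and a socket.

Because of the doubling, no two tracks share a vertex. The tracks have $x\ge3$ and $|y|\le2M$, and in the last three columns they have $0\le y\le 2M$, so they share no vertex with a brick either. The tracks and bricks are therefore pairwise disjoint closed disks, each meeting the boundary of the board in a single arc. Walk around the boundary, replacing each such arc by the rest of the outline of its disk. This gives a simple cycle through the edge $st$. Delete $st$. The regions of the resulting path are the tracks, the bricks, and the inside, whose only stars are those of the plug. Every region has exactly two stars.
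\end{proof}

\section{Antibodies}\label{sec:anti}

In this section we prove hardness for two combinations of clues that are easy separately. Both rest on a counting rule. Given a path, call the antipolyominoes and the missed hexagons \emph{faults}.

\begin{observation}\label{obs:balance}
Suppose the only clues are broken edges, vertex hexagons, squares of one color, antipolyominoes, and antibodies. An $s$--$t$ path avoiding the broken edges is a solution if and only if every region has equally many antibodies and faults.
\end{observation}
\begin{proof}
Without polyominoes, an antipolyomino is never satisfied. Squares of one color always are. So erasing a set of clues satisfies a region exactly when the set includes all its faults. With fewer antibodies than faults this is impossible, and with more, some antibody is not needed.
\end{proof}

\subsection{Antibodies, Antipolyominoes, and Broken Edges}

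\begin{theorem}\label{thm:anti1}
Solvability is NP-complete for puzzles whose clues are antibodies, antimonominoes (one-cell antipolyominoes), and broken edges.
\end{theorem}
\begin{proof}
Membership in NP follows from Observation~\ref{obs:balance}. We reduce from the Restricted Squares Problem, which is NP-complete \cite[Theorem~4.3]{ABC}. An instance is a puzzle with only red and blue squares. All boundary cells have red squares, except for one non-corner cell, which has a blue square and whose boundary side is $st$. By Lemma~\ref{lem:inside}, a path solves it exactly when it forms with $st$ a cycle enclosing all blue squares and no red square.

Let there be $\beta$ blue and $\rho$ red squares, and rotate the board so that $st$ is at the bottom. Add $\beta$ rows of cells below, $\rho$ rows above, and one column on each side. Break all new edges except for two vertical \emph{rails} running down from $s$ and $t$. Move the start and end to the bottoms of the rails.

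Replace each blue square by an antibody, and each red square by an antimonomino. Put antimonominoes in the $\beta$ cells between the rails, and antibodies in $\rho$ of the new cells at the top. Give antibodies weight $+1$ and antimonominoes weight $-1$. The total weight is $0$.

A path in the new puzzle consists of the two rails and an $s$--$t$ path $P$ in the old board. It meets the new boundary only at its ends, so it makes exactly two regions. By Observation~\ref{obs:balance}, it is a solution exactly when the inside has weight $0$. The inside consists of the cells between the rails and the cells enclosed by $P$ and $st$ (none, if $P$ is that edge). Its weight is $-\beta$, plus the number of enclosed blue cells, minus the number of enclosed red cells. This is $0$ exactly when $P$ solves the old puzzle.
\end{proof}

\subsection{Antibodies and Vertex Hexagons}

Enough antibodies reverse the meaning of a hexagon, so that the path has to avoid it.

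\begin{theorem}\label{thm:anti2}
Solvability is NP-complete for puzzles whose clues are antibodies and vertex hexagons.
\end{theorem}
\begin{proof}
Membership in NP again follows from Observation~\ref{obs:balance}. Take the puzzle constructed for Theorem~\ref{thm:anti1}, and let $\omega(c)\in\{-1,0,1\}$ be the weight in cell $c$. Replace each cell by a $3\times3$ block of cells, with no broken edges.

Put hexagons on the four interior vertices of each block, and assign them to that block. For each formerly broken edge, put a hexagon on one of its two subdivision vertices, and assign it to one incident block. The block of $c$ is assigned some number $h(c)\in\{4,\dots,8\}$ of hexagons. Put antibodies in $h(c)+\omega(c)$ of its nine cells.

Since $\sum_c\omega(c)=0$, there are equally many antibodies and hexagons. By Observation~\ref{obs:balance}, a solution must miss every hexagon. The paths that do so are exactly the scaled copies of old paths that avoid the broken edges. For such a path, each region is a union of blocks and contains exactly the hexagons assigned to those blocks. Its number of antibodies minus its number of faults is thus the weight of the corresponding old region. So the two puzzles have the same solutions, up to scaling.
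\end{proof}

\section{All Combinations of Clues}\label{sec:all}

We count the following as clue types: broken edges, vertex hexagons, edge hexagons, each of the three kinds of triangle, squares of each color, stars of each color, polyominoes, antipolyominoes, and antibodies.

\begin{theorem}\label{thm:all}
Let $\mathcal T$ be any set of clue types. Solvability of Witness puzzles with arbitrarily many clues from $\mathcal T$ has the following complexity.
\begin{enumerate}
\item If $\mathcal T$ contains polyominoes and antibodies, it is $\Sigma_2$-complete.
\item Otherwise, it is NP-complete if $\mathcal T$ contains
\begin{enumerate}
\item edge hexagons, some kind of triangle, polyominoes, or squares of two colors;
\item vertex hexagons and broken edges;
\item stars of some color;
\item vertex hexagons and antibodies; or
\item broken edges, antipolyominoes, and antibodies.
\end{enumerate}
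\item In all remaining cases, it is in P.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is \cite[Theorems~8.4 and~8.6]{ABC}. Hardness in 2(a) and 2(b) is \cite[Observation~3.2 and Theorems~3.4, 4.2, 6.1--6.3, 7.2]{ABC}; squares were also treated in~\cite{KLS}. Hardness in 2(c), 2(d), and 2(e) is Theorems~\ref{thm:stars}, \ref{thm:anti2}, and~\ref{thm:anti1}.

For membership in NP, puzzles without antibodies are covered by \cite[Observation~8.1]{ABC}. Suppose instead that there are no polyominoes. Given a path, replace each antipolyomino by a triangle clue that the path violates. Either clue must be erased, so this does not change whether the path is a solution. Without polyominoes and antipolyominoes, a path can be checked in polynomial time \cite[proof of Theorem~8.2]{ABC}.

In part 3, Observation~\ref{obs:balance} applies, and we may ignore the squares. There are three cases.
\begin{itemize}
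\item If $\mathcal T$ contains vertex hexagons, it contains neither broken edges nor antibodies. Reject if an antipolyomino occurs, and otherwise apply Corollary~\ref{cor:hex}.
\item If $\mathcal T$ contains broken edges, it lacks vertex hexagons and at least one of antibodies and antipolyominoes. The puzzle is solvable exactly when no antibody or antipolyomino occurs and the unbroken edges connect $s$ to $t$.
\item If $\mathcal T$ contains neither, the puzzle is solvable exactly when it has equally many antibodies and antipolyominoes. This is necessary by summing over the regions. It is sufficient because the path that goes straight from $s$ to the boundary (unless already there), and then along the boundary to $t$, leaves a single region.\qedhere
\end{itemize}
\end{proof}

\section{Open Problems}\label{sec:open}

Lemma~\ref{lem:frame} makes our function $f$ grow extremely fast, and even $f(0)$ is far too large for practical use.

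\begin{open}
Is there a short explicit list of obstructions for vertex hexagons, like the one for Hamiltonian paths in~\cite{IPS}? Does Theorem~\ref{thm:hex} hold with $f(k)=2^{k^{O(1)}}$?
\end{open}

Theorem~\ref{thm:all} allows polyominoes of every shape and any number of antibodies. Restricting these gives finer questions, which it does not answer.

\begin{open}
What is the complexity of vertex hexagons together with monominoes, or together with a bounded number of antibodies?
\end{open}

\end{document}
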